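# The $E_3$-term of the Adams spectral sequence from a strict resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Jibladze proved that the $E_3$-term of the mod $p$ Adams spectral sequence is a secondary Ext group over the pair algebra of secondary cohomology operations. We give a short direct proof. We apply secondary cohomology to an Adams resolution whose consecutive maps compose to zero strictly. A one-line calculation then compares the two differentials. The proof needs no equivalence of track categories, no theory of derived functors in track categories, and no synthetic spectra.

## 1. The theorem and earlier proofs

Fix a prime $p$. Let $H^*$ be mod $p$ cohomology and $\mathcal A$ the Steenrod algebra. Let $\mathcal B$ be Baues's pair algebra of secondary cohomology operations, and let $\mathcal HX$ be the secondary cohomology of a spectrum $X$.

A secondary resolution of $\mathcal HX$ defines an operator $d_{(2)}$ of bidegree $(2,1)$ on $\operatorname{Ext}_{\mathcal A}(H^*X,H^*Y)$. Its homology is denoted $\operatorname{Ext}_{\mathcal B}(\mathcal HX,\mathcal HY)$. The Adams spectral sequence for maps $Y\to X$ comes with a canonical map
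$$\kappa:E_2^{n,t}(Y,X)\longrightarrow \operatorname{Ext}^n_{\mathcal A}(H^*X,\Sigma^tH^*Y),$$
which is an isomorphism if $X$ is of finite type. All of these are defined in §2.

**Theorem.** *Let $X$ and $Y$ be CW spectra. For every secondary resolution of $\mathcal HX$,*
$$d_{(2)}\,\kappa=\pm\,\kappa\, d_2 ,$$
*where the sign depends only on the bidegree and on suspension conventions. In particular, if $X$ is of finite type, then $d_{(2)}$ is independent of the resolution, $d_{(2)}d_{(2)}=0$, and*
$$E_3^{n,t}(Y,X)\cong \operatorname{Ext}^n_{\mathcal B}(\mathcal HX,\mathcal HY)^t .$$

For $X$ of finite type and $Y$ finite dimensional, this is the main theorem of Baues and Jibladze [BJ04, §6], also presented in [BJ11, Ch. 3].

**Earlier proofs.** The original proof combines four results, numbered here as in [BJ04]:

1. the strictification theorem [B, 5.5.6], an equivalence between track categories of Eilenberg–Mac Lane spectra and of free $\mathcal B$-modules, with $X$ and $Y$ adjoined;
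2. the invariance of secondary derived functors under such equivalences [BJ06, 5.1];
3. the identification of the Adams $d_2$ with the secondary differential in the track category of spectra [BJ06, 7.3];
4. the identification of the track-theoretic differential for pair modules with $d_{(2)}$ [BJ04, §3].

Baues and Frankland [BF18] streamlined and generalized the strictification. Baues and Blanc [BB] extended step 3 to higher differentials. Chua [C] reinterpreted and extended the theorem, using synthetic spectra to compare $C\tau^n$-modules with modules over an $n$-ary Steenrod algebra. That approach gives more, including products, but uses much more machinery.

The description of Adams differentials by higher operations goes back to Maunder [M]. Christensen and Frankland [CF] give a version for triangulated categories, which does not involve $\mathcal B$.

**What is new.** The contribution is a proof that uses none of results 1–4. The original proof has to transport a complex with coherent nullhomotopies between topology and algebra. We transport only strictly commutative diagrams, and for these an ordinary functor suffices. In particular, we never realize a map or homotopy of $\mathcal B$-modules topologically. No finiteness hypothesis on $Y$ is needed.

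The proof is §3. Its Lemmas 1 and 2 are cases of the exactness and comparison lemmas of [BJ04, §3] and [BJ06, §2], and we prove them in full. Beyond the definitions, we use only standard facts about CW spectra and the construction of the Adams spectral sequence. The appendix rechecks that the definitions make sense, which the statement of the theorem already presupposes.

## 2. Definitions

### 2.1. The secondary differential

We follow [BJ04, §§1–3]. All modules are graded and all maps preserve degree.

A *pair algebra* $B$ consists of an algebra $B_0$, a $B_0$-bimodule $B_1$, and a bimodule map $\partial:B_1\to B_0$ with $(\partial a)b=a\,\partial b$.

A *$B$-module* $M$ is a map $\partial:M_1\to M_0$ of left $B_0$-modules, together with a $B_0$-linear product $B_1\otimes_{B_0}M_0\to M_1$ such that
$$\partial(bx)=(\partial b)x,\qquad b\,\partial y=(\partial b)y\qquad(b\in B_1,\ x\in M_0,\ y\in M_1).$$
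We call $M_0$ and $M_1$ the *levels* of $M$. Put $\pi_0M=\operatorname{coker}\partial$ and $\pi_1M=\ker\partial$.

The suspension $\Sigma$ raises degrees by one, with $b\,\Sigma x=(-1)^{|b|}\Sigma(bx)$. A *$\Sigma$-structure* on $M$ is a $\pi_0B$-linear isomorphism $\pi_1M\cong\Sigma\pi_0M$. We assume that $B$ has such a structure as a bimodule.

A *free* module is a sum of shifted copies of $B$, and it inherits a $\Sigma$-structure. A map $f:L\to N$ out of a free module may be prescribed arbitrarily on a basis of $L_0$. For such a map and a $B_0$-linear $k:L_0\to N_1$,
$$f=\partial k\ \text{ on }L_0\quad\Longrightarrow\quad f=k\partial\ \text{ on }L_1. \tag{1}$$
Indeed, $f(bv)=b\,\partial kv=(\partial b)kv=k\partial(bv)$ for $b\in B_1$ and a basis element $v$.

A *secondary complex* $F$ consists of $B$-modules $F_n$, module maps $d:F_n\to F_{n-1}$, and $B_0$-linear maps $h:F_{n,0}\to F_{n-2,1}$ such that
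$$dd=\partial h\ \text{ on level }0,\qquad dd=h\partial\ \text{ on level }1,\qquad dh=hd.$$
We always assume $F_n=0$ for $n<-1$. The complex is *strict* if $h=0$. It is *exact* if its total complex
$$\operatorname{Tot}_nF=F_{n,0}\oplus F_{n-1,1},\qquad D(x,y)=(dx-\partial y,\ hx-dy),$$
is acyclic.

A *secondary resolution* of a module $M$ with $\Sigma$-structure is an exact secondary complex in which $F_{-1}=M$, the modules $F_n$ are free for $n\ge0$, and the maps $d$ respect $\Sigma$-structures. By Lemma 1 below, $\pi_0F$ is then a free resolution of $\pi_0M$.

A class in $\operatorname{Ext}^n_{\pi_0B}(\pi_0M,\pi_0N)$ is therefore represented by a module map $c:F_n\to N$ such that $cd=\partial k$ for some $B_0$-linear $k:F_{n+1,0}\to N_1$. One defines
$$d_{(2)}[c]=[\,ch-kd\,]\in\operatorname{Ext}^{n+2}_{\pi_0B}(\pi_0M,\pi_1N). \tag{2}$$
If $N$ has a $\Sigma$-structure, applying this to each $\Sigma^tN$ gives an operator of bidegree $(2,1)$. When this operator squares to zero, its homology is $\operatorname{Ext}^n_B(M,N)^t$.

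### 2.2. Secondary cohomology

We follow [BJ04, §§4–5]. A spectrum is a sequence of pointed spaces $X_i$ of CW type, with maps $X_i\to\Omega X_{i+1}$. Write $X[t]_i=X_{i+t}$ for the shift, and $CX$ and $SX$ for the levelwise cone and suspension.

A *track* is a homotopy class of homotopies. A *strict map* of spectra commutes with the structure maps, while a *stable map* commutes with them up to specified tracks. Stable maps $X\to W$ and compatible sequences of tracks form a groupoid $[\![X,W]\!]$. Strict maps and strict homotopies give objects and morphisms of this groupoid. We write $\circ$ for composition of tracks.

Let $Z$ be the Eilenberg–Mac Lane spectrum of [B], whose spaces are topological $\mathbb F_p$-vector spaces. Maps and tracks into $Z[m]$ can be added, and precomposition is additive. The components of $[\![X,Z[m]]\!]$ form $H^mX$. Reading a map on $SX$ as a self-homotopy of the zero map gives a natural isomorphism
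$$\omega:H^m(SX)\xrightarrow{\ \cong\ }\{\text{tracks }0\Rightarrow0\text{ in }[\![X,Z[m]]\!]\}.$$

Let $\mathcal B_0$ be the free $\mathbb Z/p^2$-algebra on the symbols $\mathrm{Sq}^i$ if $p=2$, or on the symbols $\beta,\ \mathrm P^i,\ \beta\mathrm P^i$ if $p$ is odd, where $i\ge1$. For each symbol $e$, choose a stable map $\bar e$ representing it.

Let $\mathcal H_0X$ be the free $\mathcal B_0$-module with a generator $\langle u\rangle$ of degree $m$ for each stable map $u:X\to Z[m]$. As a $\mathbb Z/p^2$-module it is free on the *words* $x=e_1\cdots e_r\langle u\rangle$. Put $\bar x=\bar e_1\cdots\bar e_ru$ and extend additively. Define $\bar b$ for $b\in\mathcal B_0$ in the same way. Set
$$\mathcal B_1=\{(b,y)\mid b\in\mathcal B_0,\ y:\bar b\Rightarrow0\},\qquad \mathcal H_1X=\{(x,z)\mid x\in\mathcal H_0X,\ z:\bar x\Rightarrow0\},$$
with $\partial$ the first projection.

The products use Baues's linearity tracks [B, §4.2 and 5.2.3]; see also [BF18, §3]. For a stable map $a:Z[m]\to Z[m']$, let
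$$\Lambda_a:\ \textstyle\sum_i a\,\mathrm{pr}_i\Rightarrow a\sum_i\mathrm{pr}_i$$
be the unique track between these maps on $Z[m]^r$ that restricts to the identity on each factor. Write $\Lambda_a(u_1,\dots,u_r)$ for its precomposite with $(u_1,\dots,u_r)$. If $x=x_1+\dots+x_r$ is a sum of words, put
$$\Gamma(b,x)=\Lambda_{\bar b}(\bar x_1,\dots,\bar x_r):\ \overline{bx}\Rightarrow\bar b\,\bar x. \tag{3}$$
The products are
$$b\,(x,z)=\bigl(bx,\ \bar bz\circ\Gamma(b,x)\bigr),\qquad (b,y)\,x=\bigl(bx,\ y\bar x\circ\Gamma(b,x)\bigr). \tag{4}$$
The same formulas with $x\in\mathcal B_0$ make $\mathcal B$ a pair algebra, and $\mathcal HX$ is a $\mathcal B$-module.

We have $\pi_0\mathcal B=\mathcal A$ and $\pi_0\mathcal HX=H^*X$. The $\Sigma$-structures are given by $\omega$ and the suspension isomorphism $H^*(SX)\cong\Sigma H^*X$.

Reindexing, multiplied by $(-1)^{tm}$ on elements of $\mathcal HY$ of degree $m$, gives an isomorphism of modules
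$$\Sigma^t\mathcal HY\cong\mathcal H(Y[t]). \tag{5}$$
It respects $\Sigma$-structures up to the sign $(-1)^t$.

### 2.3. The Adams spectral sequence

We use the following standard fact about sequential spectra (cf. [BoF]). Morphisms in the stable homotopy category from a CW spectrum to an $\Omega$-spectrum are exactly the strict homotopy classes of strict maps.

Put $X^0=X$. Given $X^n$, embed it as a CW subspectrum of a CW $\Omega$-spectrum $K^n$, equivalent to a wedge of shifts of $Z$, so that $H^*K^n\to H^*X^n$ is onto. To do this, choose a strict cellular map with this surjectivity property and take its mapping cylinder. Put $X^{n+1}=K^n/X^n$.

The Adams spectral sequence [A] is that of the exact couple obtained by mapping the shifts of $Y$ into the cofibre sequences $X^n\to K^n\to X^{n+1}$. Thus $E_1^{n,t}=[Y[t],K^n]$, and $d_1$ is induced by
$$\delta:K^n\to X^{n+1}\subset K^{n+1}.$$
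Put $K^{-1}=X$, with $\delta:K^{-1}\to K^0$ the inclusion. By construction, **$\delta\delta=0$ as a strict map.**

The complex $\cdots\to H^*K^1\to H^*K^0\to H^*X\to0$ is exact. Any free resolution of $H^*X$ therefore has a chain map $\lambda$ to it over the identity, unique up to chain homotopy. Define
$$\kappa[f]=[f^*\lambda].$$

If $X$ is of finite type, each $K^n$ can be taken bounded below and of finite type, so that the wedge is also a product. Then $H^*K^n$ is free, and $E_1^{n,t}=\operatorname{Hom}_{\mathcal A}(H^*K^n,\Sigma^tH^*Y)$ for every $Y$. In this case $\kappa$ is the usual isomorphism.

## 3. The proof

**Lemma 1.** *Let $F$ be a secondary complex of modules with $\Sigma$-structures that are respected by $d$. Then $F$ is exact if and only if $\pi_0F$ is acyclic.*

*Proof.* Consider the following subcomplexes of $\operatorname{Tot}F$:
$$T'=\{(0,y)\mid\partial y=0\}\ \subset\ T''=\{(x,y)\mid x\in\operatorname{im}\partial\}.$$
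The quotient $T''/T'$ is acyclic. Indeed, adding $D(0,w)$ to a cycle $(\partial w,y)$ gives a cycle $(0,y')$, and the cycle condition then says $\partial y'=0$.

Since $\operatorname{Tot}F/T''=\pi_0F$, we obtain exact sequences
$$H_{n-1}(\pi_1F)\to H_n(\operatorname{Tot}F)\to H_n(\pi_0F)\to H_{n-2}(\pi_1F).$$
Also $\pi_1F\cong\Sigma\pi_0F$ as complexes. So if $\pi_0F$ is acyclic, $\operatorname{Tot}F$ is acyclic. Conversely, if $\operatorname{Tot}F$ is acyclic, then $H_n(\pi_0F)$ embeds in $\Sigma H_{n-2}(\pi_0F)$, and vanishes by induction on $n$. ∎

**Lemma 2.** *Let $F$ be a secondary resolution of $M$, and let $P$ be a strict exact complex with $P_{-1}=M$. There are module maps $\varphi:F_n\to P_n$, equal to the identity for $n=-1$, and $B_0$-linear maps $\psi:F_{n,0}\to P_{n-1,1}$, such that on each $F_{n,0}$*
$$d\varphi-\varphi d=\partial\psi,\qquad \varphi h+\psi d=-d\psi. \tag{6}$$

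*Proof.* The two equations together say that, in $\operatorname{Tot}P$,
$$D(\varphi x,\psi x)=(\varphi dx,\ \psi dx+\varphi hx). \tag{7}$$
For $n<0$ take $\psi=0$; there is nothing to check.

Let $n\ge0$, assume the maps constructed below $n$, and let $x$ be a basis element of $F_n$. The right side of (7) is already defined. Using (7) for $dx$, its image under $D$ is
$$(\varphi ddx,\ \psi ddx+\varphi hdx)-(\partial\varphi hx,\ d\varphi hx)=\bigl(0,\ (\psi\partial+\varphi d-d\varphi)\,hx\bigr).$$
This vanishes by (1), applied to $d\varphi-\varphi d:F_{n-2}\to P_{n-3}$. (For $n<2$ it vanishes because $P_{n-3}=0$.)

Since $P$ is exact, we can choose $(\varphi x,\psi x)$ satisfying (7). Extend linearly from the basis. ∎

The next lemma contains everything we need about secondary cohomology.

**Lemma 3.** *Each strict map $f:V\to W$ induces a map of $\mathcal B$-modules $f^\sharp:\mathcal HW\to\mathcal HV$ with the following properties.*

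(a) *We have $(gf)^\sharp=f^\sharp g^\sharp$ and $0^\sharp=0$. The map $f^\sharp$ induces $f^*$ on $\pi_0$ and respects $\Sigma$-structures.*

(b) *Consider $Y\xrightarrow{\iota}CY\xrightarrow{\rho}SY$. The map $\partial$ of $\mathcal H(CY)$ is bijective, and for $x\in\mathcal H_0(SY)$,*
$$\iota^\sharp\,\partial^{-1}\rho^\sharp x=(0,\omega[x])\in\pi_1\mathcal HY.$$

*Proof.* (a) Let $\mathcal Hf$ be the $\mathcal B_0$-linear map $\langle u\rangle\mapsto\langle uf\rangle$ on level $0$. On level $1$, put $\mathcal Hf(x,z)=(\mathcal Hf(x),zf)$. The map $\mathcal Hf$ sends words to words, so (3) gives $\Gamma(b,\mathcal Hf(x))=\Gamma(b,x)f$. By (4), $\mathcal Hf$ is a module map, and it is clearly functorial in $f$.

The map $\mathcal H0$ is not zero, because $\langle0\rangle$ is a basis element. We therefore put
$$f^\sharp=\mathcal Hf-\mathcal H0.$$
Then $0^\sharp=0$, and
$$f^\sharp g^\sharp=\mathcal H(gf)-\mathcal H0-\mathcal H0+\mathcal H0=(gf)^\sharp.$$
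Moreover $\overline{f^\sharp x}=\bar xf$ and $f^\sharp(x,z)=(f^\sharp x,zf)$. These formulas give the remaining claims.

(b) Both $\pi_0$ and $\pi_1$ of $\mathcal H(CY)$ vanish, so $\partial$ is bijective. The contraction of the cone gives a track $z:\bar x\rho\Rightarrow0$. Its restriction $z\iota$ is $\bar x$ read as a self-homotopy of zero, that is, $\omega[x]$. Hence
$$\iota^\sharp\partial^{-1}\rho^\sharp x=\iota^\sharp(\rho^\sharp x,z)=\bigl((\rho\iota)^\sharp x,\ z\iota\bigr)=(0,\omega[x]).\qquad∎$$

**Proof of the Theorem.** By (5), we may replace $Y$ by $Y[t]$ and consider only classes in $E_2^{n,0}$.

*Step 1: the Adams differential.* Represent such a class by a strict map $f:Y\to K^n$. Since $\delta f$ is nullhomotopic, it extends to a map of pairs
$$f':(CY,Y)\to(K^{n+1},X^{n+1}).$$
Passing to quotients gives $f'':SY\to X^{n+2}\subset K^{n+2}$. We obtain a strictly commutative diagram
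$$
\begin{array}{ccccc}
Y&\xrightarrow{\ \iota\ }&CY&\xrightarrow{\ \rho\ }&SY\\
{\scriptstyle f}\big\downarrow&&{\scriptstyle f'}\big\downarrow&&{\scriptstyle f''}\big\downarrow\\
K^n&\xrightarrow{\ \delta\ }&K^{n+1}&\xrightarrow{\ \delta\ }&K^{n+2}.
\end{array}
\tag{8}
$$
By naturality of cofibre sequences, $SY\to X^{n+2}$ lifts the suspension of $Y\to K^n\to X^{n+1}$ through the connecting map $X^{n+2}\to SX^{n+1}$. This is the lift that defines $d_2$ in the exact couple. So $[f'']=\pm d_2[f]$.

*Step 2: passage to modules.* Put $P_j=\mathcal HK^j$ and $d=\delta^\sharp$. By Lemma 3(a), $P$ is a strict complex with $\pi_0P=H^*K^\bullet$. By Lemma 1 it is exact.

Let $F$ be any secondary resolution of $\mathcal HX$, and choose $\varphi,\psi$ as in Lemma 2. Then $\pi_0\varphi$ is a chain map over the identity of $H^*X$, so we may take $\lambda=\pi_0\varphi$ in the definition of $\kappa$.

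Define the $\mathcal B_0$-linear map
$$\theta=\iota^\sharp\,\partial^{-1}(f')^\sharp:\ P_{n+1,0}\to\mathcal H_1Y.$$
The left square of (8) gives $f^\sharp d=\iota^\sharp(f')^\sharp$. Hence
$$f^\sharp d=\partial\theta\ \text{ on level }0,\qquad f^\sharp d=\theta\partial\ \text{ on level }1. \tag{9}$$
The right square and Lemma 3(b) give, for $x\in P_{n+2,0}$,
$$\theta dx=\iota^\sharp\partial^{-1}\rho^\sharp(f'')^\sharp x=\bigl(0,\ \omega\,(f'')^*[x]\bigr). \tag{10}$$

*Step 3: the secondary differential.* The map $c=f^\sharp\varphi$ represents $\kappa[f]$. Put $k=\theta\varphi-f^\sharp\psi$. By (9) and (6),
$$\partial k=f^\sharp(d\varphi-\partial\psi)=cd,$$
so we may use $c$ and $k$ in (2). Again by (6) and (9),
$$ch-kd\;=\;f^\sharp(\varphi h+\psi d)-\theta\varphi d\;=\;-f^\sharp d\psi-\theta\varphi d\;=\;-\theta(\partial\psi+\varphi d)\;=\;-\theta d\varphi.$$
By (10), this is the cocycle $-\omega\,(f'')^*\lambda$. Since $\omega$ defines the $\Sigma$-structure of $\mathcal HY$,
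$$d_{(2)}\kappa[f]=-\kappa[f'']=\pm\,\kappa\,d_2[f].$$

If $X$ is of finite type, $\kappa$ is bijective. It then carries the kernel and image of $d_2$ onto those of $d_{(2)}$, and the remaining assertions follow. ∎

## 4. Two remarks

**The sphere.** The operator $d_{(2)}$ is unchanged by a map of either module that respects $\Sigma$-structures and is bijective on $\pi_0$ and $\pi_1$. In the second variable this is clear from (2). In the first variable, compose the augmentation of a resolution with the given map; by Lemma 1 the result is again a resolution.

Baues's augmentation module $\mathbb G^\Sigma=(\mathbb F_p\oplus\Sigma\mathbb F_p\to\mathbb Z/p^2)$ receives such a map from $\mathcal HS^0$ ([B, 12.1.5], [BJ04, §5]). As in [BJ04], the theorem therefore gives
$$E_3(S^0,S^0)\cong\operatorname{Ext}_{\mathcal B}(\mathbb G^\Sigma,\mathbb G^\Sigma).$$
Machine calculation of this group also requires the explicit multiplication in $\mathcal B$. That is a separate result of [B], which we neither use nor reprove.

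**Other models.** Apart from the identifications of $\pi_0$ and $\pi_1$, the proof uses only Lemma 3 and the shift isomorphism (5). It applies unchanged to any model of secondary cohomology with these properties.

## Appendix. The definitions make sense

The facts checked here are due to Baues and Jibladze [B, BJ06]. We include them so that the argument can be verified without those sources.

**A.1. Formula (2) is well defined.** Put $\gamma=ch-kd$. Then $\partial\gamma=cdd-cdd=0$, and $\gamma d=(cd-k\partial)h=0$ by (1). Since $\partial B_1$ annihilates $\pi_1N$, the map $\gamma$ induces a cocycle $\pi_0F_{n+2}\to\pi_1N$.

This cocycle is additive in $(c,k)$, so it suffices to show that it is a coboundary when $[c]=0$. In that case $c=bd+\partial l$ on level $0$, for a module map $b$ (zero if $n=0$) and a $B_0$-linear map $l$. By (1), $c=bd+l\partial$ on level $1$. The choice $k=bh+ld$ gives
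$$\gamma=b(dh-hd)+l(\partial h-dd)=0.$$
Any other choice of $k$ differs from this one by a map into $\pi_1N$, which changes $\gamma$ by a coboundary.

**A.2. Secondary resolutions of $\mathcal HX$ exist.** Suppose $F_j$ has been constructed for $j<n$. Let $F_n$ be free on one generator $v$ for each homogeneous cycle $(x,y)\in\operatorname{Tot}_{n-1}F$, and put $dv=x$ and $hv=y$.

The cycle condition says that $ddv=\partial hv$ and $hdv=dhv$, and (1) supplies the identity on level $1$. Since $D(v,0)=(x,y)$, the resulting complex is exact. On $\mathcal HX$ and on free modules, the $\Sigma$-structure is multiplication by $\Sigma1\in\pi_1\mathcal B$, so the maps $d$ respect it.

**A.3. Formulas (3) and (4) define a module.** The inclusion of a finite wedge of spectra in their product is a stable equivalence. Hence restriction to the factors,
$$[\![Z[m]^r,Z[m']]\!]\to[\![Z[m],Z[m']]\!]^r,$$
is an equivalence of groupoids. This gives the existence and uniqueness of $\Lambda_a$. It also shows that an identity between tracks, natural in maps $u_1,\dots,u_r$, can be checked when all but one of the $u_i$ are zero.

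By this test, $\Lambda_a$ is symmetric, ignores zero arguments, is additive in $a$, and is the identity for $a=1$. By the same test,
$$\Lambda_a\bigl((u_{ij})_{i,j}\bigr)=\Lambda_a\bigl((\textstyle\sum_ju_{ij})_i\bigr)\circ\sum_i\Lambda_a\bigl((u_{ij})_j\bigr). \tag{11}$$

Apply (11) to $p^2$ equal arguments, arranged in $p$ blocks of $p$. Both factors on the right are the identity of $0$, because $p$ annihilates maps and tracks. By (11) again, adding $p^2$ copies of a word does not change (3). So $\Gamma$ is well defined, it is additive in $b$, and
$$\Gamma(b,x+x')=\Lambda_{\bar b}(\bar x,\bar x')\circ\bigl(\Gamma(b,x)+\Gamma(b,x')\bigr).$$

For tracks $y:a\Rightarrow0$, $z:u\Rightarrow0$ and $z':u'\Rightarrow0$, we have
$$y(u+u')\circ\Lambda_a(u,u')=yu+yu',\qquad a(z+z')\circ\Lambda_a(u,u')=az+az'.$$
The first identity follows from the test and the second from the interchange law. Thus the products (4) are biadditive. They are unital because $\Lambda_1$ is the identity.

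Next,
$$\Gamma(a,b)\bar x\circ\Gamma(ab,x)=\bar a\,\Gamma(b,x)\circ\Gamma(a,bx).$$
To see this, write $x=\sum x_i$ as a sum of words and apply the test to the maps $\bar x_i$. On the $i$th factor both sides are $\Gamma(a,b)\bar x_i$. Together with the interchange law, this identity gives associativity of (4).

Finally, the interchange law gives $y\bar x=\bar bz$ for $y:\bar b\Rightarrow0$ and $z:\bar x\Rightarrow0$. This is the axiom $(b,y)\,\partial(x,z)=\partial(b,y)\,(x,z)$. Taking $x\in\mathcal B_0$ throughout gives the axioms for $\mathcal B$ itself.
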